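\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\OO{\mathcal O}
\def\MM{\mathcal M}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\conv}{conv}

\title[The first Cousin problem]{The first Cousin problem in domains with nonvanishing first cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $n\geq3$, the solvability of all additive Cousin problems in a domain $D\subset\CC^n$ does not imply $H^1(D,\OO)=0$. There are counterexamples among bounded Reinhardt domains with smooth boundary, and with real analytic boundary if $n\geq4$. They come from an arithmetic and a convex geometric criterion for solvability.

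Bibliography: 19~titles.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Oka \cite{Oka}, the principal parts of a meromorphic function on a domain of holomorphy $D\subset\CC^n$ can be prescribed arbitrarily. In other words, the homomorphism
$$H^0(D,\MM)\to H^0(D,\MM/\OO)$$
is surjective. In the theory of Cartan and Serre \cite{Serre} this follows from the equality $H^1(D,\OO)=0$, which is a sufficient condition on any complex manifold.

The problem considered here is whether this condition is also necessary for domains in $\CC^n$.

\begin{definition}
A domain $D\subset\CC^n$ is called a Cousin-I domain if the homomorphism $H^0(D,\MM)\to H^0(D,\MM/\OO)$ is surjective.
\end{definition}

On a manifold with no divisors, such as a generic complex torus of dimension two, the Cousin problem is vacuous. A domain in $\CC^n$ has many divisors, and solvability is a strong restriction on it. Cartan \cite{Cartan34} and Behnke and Stein \cite{BS} showed that a Cousin-I domain in $\CC^2$ is a domain of holomorphy, so the condition is necessary for $n\leq2$. Cartan \cite{Cartan38} found that a punctured polydisc in $\CC^3$ is a Cousin-I domain which is not a domain of holomorphy. This example and its generalizations in \cite{AG,Friedman,Scheja} still satisfy $H^1(D,\OO)=0$. Additional hypotheses under which Cousin problems or divisors detect domains of holomorphy are given in \cite{Abe,BV,Kaj2}. For the multiplicative problem the corresponding condition $H^1(D,\OO^*)=0$ is not necessary, as Kajiwara \cite{Kaj1} deduced in 1964 from an example of Thullen. As far as we know, the additive case has remained open for every $n\geq3$.

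Our main result settles it.

\begin{theorem}\label{main}
For every $n\geq3$ there is a bounded Reinhardt domain $D\subset\CC^n$ with $C^\infty$ boundary which is a Cousin-I domain and satisfies $\dim H^1(D,\OO)=\infty$. For $n\geq4$ the boundary can be chosen real analytic.
\end{theorem}

Thus the first Cousin problem detects the vanishing of $H^1(D,\OO)$ for all domains in $\CC^n$ exactly when $n\leq2$.

Let $\Log\colon(\CC^*)^n\to\RR^n$ be the map $z\mapsto(\log|z_1|,\dots,\log|z_n|)$. For an open set $V\subset\RR^n$ put $D_V:=\Log^{-1}(V)$.

\begin{definition}
An affine subspace $L\subset\RR^n$ is called irrational if no nonzero vector of $\ZZ^n$ is orthogonal to it.
\end{definition}

The first step is the following arithmetic criterion.

\begin{theorem}\label{thinI}
Let $\Omega\subset\RR^n$ be a convex domain, and let $L$ be an affine subspace of codimension two which meets $\Omega$. Then $\dim H^1(D_{\Omega\setminus L},\OO)=\infty$, and $D_{\Omega\setminus L}$ is a Cousin-I domain if and only if $L$ is irrational.
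\end{theorem}

It already gives a very explicit, though unbounded, counterexample.

\begin{corollary}\label{corCn}
Let $n\geq3$ and
$$K:=\big\{z\in\CC^n\mid |z_1|\,|z_3\cdots z_n|^{\sqrt2}=|z_2|\,|z_3\cdots z_n|^{\sqrt3}=1\big\}.$$
Then every additive and every multiplicative Cousin problem in $\CC^n\setminus K$ is solvable, but $\dim H^1(\CC^n\setminus K,\OO)=\infty$.
\end{corollary}

To obtain a smooth boundary we thicken $L$. Choose linear coordinates $(y,t)\in\RR^2\times\RR^{n-2}$ on $\RR^n$ and let $L=\{y=0\}$. For a set $E\subset\RR^n$ write $E_t:=\{y\mid(y,t)\in E\}$.

\begin{definition}\label{defchannel}
Let $\Omega\subset\RR^n$ be a bounded convex domain and let $B\subset\RR^{n-2}$ be its projection to the $t$-space. A set $A\subset\Omega$ is called a channel if
\begin{enumerate}
\item the projection $A\to B$ is proper;
\item for each $t\in B$ the set $A_t$ is convex and contains $0$.
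\end{enumerate}
A channel is called pinched if there is an open ball $B_0\subset B$ such that, for every linear form $\ell$ on $\RR^2$,
$$B_0\subset\conv\{t\in B\mid \ell\geq0\text{ on }A_t\}.$$
\end{definition}

A typical pinched channel in $\RR^3$ is a tube which winds several times around the line $L$ while touching it. We prove the following convex geometric criterion.

\begin{theorem}\label{fatI}
Let $A$ be a pinched channel in $\Omega$. Then $\dim H^1(D_{\Omega\setminus A},\OO)=\infty$, and $D_{\Omega\setminus A}$ is a Cousin-I domain if and only if $L$ is irrational.
\end{theorem}

In particular, no local condition on the boundary can characterize Cousin-I domains for $n\geq3$, as pseudoconvexity does for $n=2$ (see Corollary \ref{corlocal}).

Here is the geometry behind these results. The real submanifold $\Log^{-1}(L)$ is foliated by complex leaves of codimension two. Deleting it creates first cohomology, just as deleting an analytic set of codimension two does. If $L$ is irrational, the leaves are dense in $\Log^{-1}(L)$ and no complex hypersurface contains one of them. The use of dense leaves to produce counterexamples goes back to Grauert \cite{Grauert}. We turn this density into two statements: the first cohomology is torsion-free (Section \ref{s4}), and divisors extend across $\Log^{-1}(L)$ (Section \ref{s5}). Both are proved by expansion in characters of the compact torus.

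\section{Cohomological conditions for the first Cousin problem}\label{s2}

A \textit{Cousin datum} on a domain $D$ is a section $\sigma$ of $\MM/\OO$. It is given by meromorphic functions $F_i$ on the sets of an open cover whose differences $F_j-F_i$ are holomorphic. These differences represent a class $\delta\sigma\in H^1(D,\OO)$, and $\sigma$ comes from a global meromorphic function if and only if $\delta\sigma=0$. We call the classes $\delta\sigma$ \textit{Cousin classes}. So $D$ is a Cousin-I domain if and only if all its Cousin classes vanish.

\begin{proposition}\label{suff}
Let $D\subset X$ be domains in $\CC^n$ such that
\begin{enumerate}
\item for every effective divisor $P$ on $D$ there is a nonzero $f\in\OO(X)$ with $\operatorname{div}f\geq P$ on $D$;
\item the $\OO(X)$-module $H^1(D,\OO)$ is torsion-free.
\end{enumerate}
Then $D$ is a Cousin-I domain.
\end{proposition}

\begin{proof}
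The polar divisors of the functions $F_i$ of a Cousin datum $\sigma$ agree on overlaps and define an effective divisor $P$. For $f$ as in (1) we have $f\sigma=0$. Hence $f\,\delta\sigma=0$, and $\delta\sigma=0$ by (2).
\end{proof}

In the opposite direction we use a standard obstruction.

\begin{lemma}\label{obstr}
Let $D\subset X$ be domains such that every holomorphic function on $D$ extends to $X$. Let $f\in\OO(X)$ have a connected zero set $H$ on which $df\neq0$. If $H\cap D$ is disconnected, then $D$ is not a Cousin-I domain.
\end{lemma}

\begin{proof}
Split $H\cap D$ into two nonempty disjoint sets $H_0,H_1$ which are open and closed in it. Consider the Cousin datum equal to $1/f$ on $D\setminus H_0$ and to $0$ on $D\setminus H_1$. If $F$ is a solution, then $fF$ is holomorphic on $D$, equals $0$ on $H_0$ and equals $1$ on $H_1$. Its extension to $X$ contradicts the identity theorem on the connected manifold $H$.
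\end{proof}

\section{Cohomology of Reinhardt domains}\label{s3}

We begin with some known facts about a domain $V\subset\RR^n$. For the first two see \cite{JP}.
\begin{enumerate}
\item[(R1)] Every $g\in\OO(D_V)$ has a Laurent expansion $\sum_{m\in\ZZ^n}g_mz^m$ converging on $D_{\conv V}$. The latter domain is Stein and is the envelope of holomorphy of $D_V$.
\item[(R2)] We have $|g_m|e^{\la m,x\ra}\leq\max_{\Log z=x}|g|$, and the logarithm of this maximum is convex in $x$. If the terms of a Laurent series are bounded at each point of an open subset of $(\CC^*)^n$, then the series converges locally uniformly there.
\item[(R3)] Meromorphic functions extend to the envelope of holomorphy \cite{KS}. So every meromorphic function on $D_V$ extends meromorphically to $D_{\conv V}$.
\end{enumerate}

Cover $V$ by convex open sets $W_i$. The sets $D_{W_i}$ are Stein, so any $\xi\in H^1(D_V,\OO)$ is represented by a cocycle $g_{ij}\in\OO(D_{W_i\cap W_j})$. For fixed $m$ the Laurent coefficients $g_{ij,m}$ form a cocycle with values in $\CC$. We denote its class by
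$$\xi_m\in H^1(V,\CC).$$
Passing to common refinements shows that $\xi_m$ is independent of the choices and is compatible with restriction to subdomains of $V$.

Let $\gamma$ be a loop in $V$. The period $\xi_m(\gamma)$ is the sum of the numbers $g_{ij,m}$ over consecutive members of a closed chain of sets $W_i$ following $\gamma$. The intersections of consecutive members meet $\gamma$, so (R2) gives
\begin{equation}\label{period}
|\xi_m(\gamma)|\leq C\max_{x\in\gamma}e^{-\la m,x\ra},
\end{equation}
where $C$ does not depend on $m$.

\begin{lemma}\label{infinite}
If $H^1(V,\CC)\neq0$, then $\dim H^1(D_V,\OO)=\infty$.
\end{lemma}

\begin{proof}
Let $(a_{ij})$ represent a nonzero class $a\in H^1(V,\CC)$. The class of the cocycle $(a_{ij}z^m)$ has $m$-th coefficient $a$, and its other coefficients vanish. As $m$ varies, these classes are linearly independent.
\end{proof}

We say that $V$ has \textit{connected caps} if $V\cap\Pi$ is connected or empty for every open half-space $\Pi\subset\RR^n$.

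\begin{proposition}\label{inj}
Let $V$ be a domain with connected caps and let $\xi\in H^1(D_V,\OO)$. If $\xi_m=0$ for all $m\in\ZZ^n$, then $\xi=0$.
\end{proposition}

\begin{proof}
Write $g_{ij,m}=b_{j,m}-b_{i,m}$ with $b_{i,m}\in\CC$. For each $m$ we may add a common constant to the numbers $b_{i,m}$.

Let $V'\Subset V$ be a subdomain. Cover $\overline{V'}$ by finitely many compact sets $E_j\subset W_j$. For each $m$ choose a maximum point $p_m$ of $\la m,\cdot\ra$ on $\overline{V'}$ and an index $j(m)$ with $p_m\in E_{j(m)}$. Normalize by $b_{j(m),m}=0$. We claim that
\begin{equation}\label{bounded}
\sup_m|b_{i,m}|e^{\la m,x\ra}<\infty\qquad\text{for }x\in W_i\cap V'.
\end{equation}

Suppose that these terms tend to infinity along a sequence of exponents $m$. After passing to a subsequence, $m/|m|\to e$, the index $j(m)=j$ is constant, and $p_m\to p\in E_j$. The point $p$ maximizes $\la e,\cdot\ra$ on $\overline{V'}$, so $\la e,p-x\ra>0$. Therefore the half-space $\Pi=\{x'\mid\la e,x'-x\ra>0\}$ meets both $W_i$ and $W_j$. As $V\cap\Pi$ is connected, there are indices $i=i_0,\dots,i_d=j$ and points $x_l\in W_{i_{l-1}}\cap W_{i_l}\cap\Pi$. Far enough along the sequence we have $\la m,x_l\ra\geq\la m,x\ra$ for all $l$, and then
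$$|b_{i,m}|e^{\la m,x\ra}\leq\sum_{l=1}^d|g_{i_{l-1}i_l,m}|e^{\la m,x_l\ra}.$$
The right side is bounded by (R2). This contradiction proves \eqref{bounded}.

Hence the series $b_i=\sum_m b_{i,m}z^m$ converge on $D_{W_i\cap V'}$ and solve $g_{ij}=b_j-b_i$ over $V'$. Exhaust $V$ by domains $V_1\Subset V_2\Subset\cdots$ and let $(b_i^\nu)$ be a solution over $V_\nu$. The differences $b_i^{\nu+1}-b_i^\nu$ define one holomorphic function on $D_{V_\nu}$. By (R1) we can successively subtract Laurent polynomials from the solutions so that this function has modulus less than $2^{-\nu}$ on $D_{V_{\nu-1}}$. The limit is a solution over $V$.
\end{proof}

\begin{lemma}\label{hyper}
If a hyperplane $\{\la m,x\ra=a\}$ with $m\in\ZZ^n\setminus\{0\}$ meets a domain $V$ in a disconnected set, then $D_V$ is not a Cousin-I domain.
\end{lemma}

\begin{proof}
We may take $m$ primitive. The zero set of $z^m-e^a$ in $D_{\conv V}$ is then the product of a convex set and a connected compact torus. Apply (R1) and Lemma \ref{obstr}.
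\end{proof}

The next statement is not needed later. It explains why the sets $V$ in our bounded examples cannot be simply connected.

\begin{corollary}
Let $V$ be a bounded domain such that $D_V$ is a Cousin-I domain. Then $H^1(D_V,\OO)=0$ if and only if $H^1(V,\CC)=0$.
\end{corollary}

\begin{proof}
By Lemma \ref{infinite} and Proposition \ref{inj} it suffices to show that $V$ has connected caps. Let $p,q$ lie in different components of $V\cap\Pi$. Since $V$ is bounded, there is a half-space $\Pi'=\{\la m,x\ra>a\}$ with $m\in\ZZ^n$ and $p,q\in V\cap\Pi'\subset\Pi$. The components of $p$ and $q$ in $V\cap\Pi'$ are different, and both have limit points on $\partial\Pi'$ because $V$ is connected. For $a'$ slightly greater than $a$, the hyperplane $\{\la m,x\ra=a'\}$ meets both of them. This contradicts Lemma \ref{hyper}.
\end{proof}

\section{Irrational subspaces and torsion}\label{s4}

In this section and the next, $\Omega$ is a convex domain and $L$ is an affine subspace of codimension two meeting $\Omega$. We write
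$$X:=D_\Omega,\qquad D:=D_{\Omega\setminus L}.$$
Rescaling the variables $z_j$ translates $\RR^n$, so we assume $0\in L\cap\Omega$. Choose linear forms $y_1,y_2$ with $L=\{y_1=y_2=0\}$ and put
$$\Pi_1=\{y_1>0\},\quad\Pi_2=\{y_2>0\},\quad\Pi_3=\{y_1<0\},\quad\Pi_4=\{y_2<0\}.$$
Let $W_k=\Omega\cap\Pi_k$ and $U_k=D_{W_k}$, with indices taken modulo $4$.

A class $\xi\in H^1(D,\OO)$ is represented by four arbitrary functions $g_k\in\OO(U_k\cap U_{k+1})$. It vanishes if and only if $g_k=b_{k+1}-b_k$ for some $b_k\in\OO(U_k)$. The group $H_1(\Omega\setminus L,\ZZ)$ is generated by a loop around $L$, and the period of $\xi_m$ on this loop is
$$c_m:=g_{1,m}+g_{2,m}+g_{3,m}+g_{4,m}.$$
A subspace of codimension two cannot disconnect a convex domain, so $\Omega\setminus L$ has connected caps. By Proposition \ref{inj}, \textit{the numbers $c_m$ determine $\xi$}. Applying \eqref{period} to small loops, we get
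\begin{equation}\label{growth}
|c_m|e^{\la m,x\ra}\leq C_{x,\varepsilon}\,e^{\varepsilon|m|}\qquad(x\in L\cap\Omega,\ \varepsilon>0).
\end{equation}

This estimate says that $\sum c_mz^m$ is a hyperfunction on $\Log^{-1}(L\cap\Omega)$ which is holomorphic along the leaves. The next proposition reflects the unique continuation property of hyperfunctions with holomorphic parameters (cf. \cite{SKK}). We give a direct proof.

\begin{proposition}\label{torsion}
If $L$ is irrational, then $H^1(D,\OO)$ is a torsion-free $\OO(X)$-module.
\end{proposition}

\begin{proof}
Let $f\xi=0$, where $f\in\OO(X)$ is nonzero. We have to show that all $c_m$ vanish.

\textit{Step 1: a functional.} Let $S=\Log^{-1}(0)$ be the unit torus. Choose $\rho>0$ such that $\Delta=\{|x|<2\rho\}\subset\Omega$. For $h\in\OO(D_\Delta)$ and $0\leq\varepsilon\leq\rho$ put $\|h\|_\varepsilon=\max_{|\Log z|\leq\varepsilon}|h|$. Let $\Lambda(h)$ be the sum over $k$ of the constant Laurent coefficients of $hg_k$ on $D_{\Delta\cap W_k\cap W_{k+1}}$. Then $\Lambda(z^{-m})=c_m$. Each set $W_k\cap W_{k+1}$ has points arbitrarily close to $0$, so
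\begin{equation}\label{cont}
|\Lambda(h)|\leq C_\varepsilon\|h\|_\varepsilon\qquad(0<\varepsilon\leq\rho).
\end{equation}
Since $f\xi=0$, we have $fg_k=b_{k+1}-b_k$ with $b_k\in\OO(U_k)$. The sum defining $\Lambda(fh)$ therefore telescopes, and $\Lambda(fh)=0$ for every $h\in\OO(D_\Delta)$.

The function $f$ is not identically zero on $S$. Normalize it by $\|f\|_0=1$ and put
$$F(z):=f(z)\,\overline{f(1/\bar z_1,\dots,1/\bar z_n)}\in\OO(D_\Delta).$$
Then $F=|f|^2$ on $S$, and
\begin{equation}\label{power}
\Lambda(h)=\Lambda\big((1-F)^Nh\big)\qquad\text{for all }N\geq1.
\end{equation}

\textit{Step 2: a partition of unity.} The space $L$ is not a countable union of proper subspaces. So there is $v\in L$ with $\la m,v\ra\neq0$ for all $m\in\ZZ^n\setminus\{0\}$, and we may assume $\pm v\in\Omega$. Write $T_sz=(e^{isv_1}z_1,\dots,e^{isv_n}z_n)$. By Kronecker's theorem, every orbit of the flow $(T_s)_{s\in\RR}$ on $S$ is dense.

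Let $E=\{z\in S\mid F(z)>1/2\}$. Choose a nonempty open set $E_0\subset S$ and $\eta>0$ such that $T_sE_0\subset E$ for $s\in[-\eta,\eta]$. Finitely many translates $E_j=T_{s_j}E_0$, $1\leq j\leq d$, cover $S$. Take Fej\'er means of high order of a continuous partition of unity subordinate to this cover. They are Laurent polynomials $G_j$ with
$$\sum_jG_j=1,\qquad G_j\geq0\text{ on }S,\qquad G_j\leq4^{-d}\text{ on }S\setminus E_j.$$
In each term of the multinomial expansion of $(G_1+\dots+G_d)^N$, some $G_j$ has exponent at least $N/d$. Let $p_{j,N}$ be the sum of the terms for which $j$ is the least such index. Then $\sum_jp_{j,N}=1$, and $0\leq p_{j,N}\leq1$ on $S$. On $S\setminus E_j$ we have
\begin{equation}\label{tail}
p_{j,N}\leq\sum_{l\geq N/d}\binom NlG_j^l(1-G_j)^{N-l}\leq2^N4^{-N}=2^{-N}.
\end{equation}

\textit{Step 3: propagation along the flow.} Fix $m$ and $j$. Write $q_N=z^{-m}p_{j,N}=\sum_l q_{N,l}z^l$ and consider the entire function
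$$\Phi_N(s):=\Lambda(q_N\circ T_s)=\sum_lq_{N,l}\,c_{-l}\,e^{is\la l,v\ra}.$$
Here $|q_{N,l}|\leq1$, and only exponents with $|l|=O(N)$ occur. By \eqref{growth} with $x=\pm v$, for every $\varepsilon>0$ there is a constant independent of $N$ such that
\begin{equation}\label{strip}
|\Phi_N(s)|\leq C'_\varepsilon e^{\varepsilon N}\qquad\text{for }|\operatorname{Im}s|\leq1.
\end{equation}

Now let $s\in J:=[s_j-\eta,s_j+\eta]$ and put $h=(1-F)^N(q_N\circ T_s)$. On $E$ the first factor is at most $2^{-N}$. If $z\in S\setminus E$, then $T_sz\notin E_j$, so the second factor has modulus at most $2^{-N}$ by \eqref{tail}. Both factors are bounded by $1$ on $S$, whence $\|h\|_0\leq2^{-N}$. Also $\|h\|_\rho\leq M^N$ with $M$ independent of $N$ and $s$. The convexity in (R2) gives
$$\|h\|_{\theta\rho}\leq\big(2^{\theta-1}M^\theta\big)^N\leq(3/4)^N$$
for a small fixed $\theta>0$. From \eqref{power} and \eqref{cont} we obtain
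\begin{equation}\label{interval}
|\Phi_N(s)|\leq C(3/4)^N\qquad\text{for }s\in J.
\end{equation}

Let $\omega>0$ be the harmonic measure of $J$ at $0$ in the slit strip $\{|\operatorname{Im}s|<1\}\setminus J$, with $\omega=1$ if $0\in J$. By the two-constants theorem, \eqref{strip} and \eqref{interval} imply
$$|\Phi_N(0)|\leq\big(C(3/4)^N\big)^\omega\big(C'_\varepsilon e^{\varepsilon N}\big)^{1-\omega}.$$
Taking $\varepsilon<\omega\log(4/3)$, we see that $\Lambda(z^{-m}p_{j,N})\to0$ as $N\to\infty$. The sum of these numbers over $j$ equals $c_m$ for every $N$. Hence $c_m=0$.
\end{proof}

\section{Arithmetic criterion for the first Cousin problem}\label{s5}

It remains to control the poles of a Cousin datum, which could a priori accumulate on $X\setminus D$ in an arbitrary way. This set has the same real dimension as a hypersurface, so removal theorems for metrically small sets (see \cite{Chirka}) do not apply. Indeed, if $L$ is not irrational, it cuts some hypersurface $\{z^m=1\}$ into two halves, and neither half is the restriction of a divisor on $X$.

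We shall use the Fourier coefficients of $\log|s|$. Let $W$ be a convex domain and let $s\in\OO(D_W)$ be nonzero. Put
$$u_m(x):=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}\log|s(e^{x+i\theta})|\,e^{-i\la m,\theta\ra}\,d\theta,\qquad x\in W.$$
The function $u_0$ is the Ronkin function of $s$. It is finite and convex (see \cite{PR}).

\begin{lemma}\label{lip}
The functions $u_m$ are continuous. Suppose that $W$ contains a segment $\{x+\tau e\mid|\tau|\leq2r\}$ and that $|u_0|,|u_m|\leq M$ at its four points $\tau=\pm r,\pm2r$. Then $\tau\mapsto u_m(x+\tau e)$ is Lipschitz on $[-r,r]$, with a constant depending only on $M$, $r$ and $\la m,e\ra$.
\end{lemma}

\begin{proof}
As $x'\to x$, the functions $\theta\mapsto\log|s(e^{x'+i\theta})|$ are uniformly bounded above and converge pointwise. Their integrals converge because $u_0$ is continuous. By Scheff\'e's lemma they converge in $L^1$, so $u_m$ is continuous.

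Put $w_m(\tau)=u_m(x+\tau e)$ and $a=\la m,e\ra$. The function $\log|s|$ is a decreasing limit of the smooth plurisubharmonic functions $\frac12\log(|s|^2+\varepsilon)$. Therefore the distribution
$$\big(\partial_\tau^2+\la e,\partial_\theta\ra^2\big)\log|s(e^{x+\tau e+i\theta})|$$
is a positive measure in the variables $(\tau,\theta)$. Integrate it in $\theta$ against $1$ and against $e^{-i\la m,\theta\ra}$. We find that $\nu:=w_m''-a^2w_m$ is a complex measure with $|\nu|\leq w_0''$. By convexity of $w_0$, the mass of $w_0''$ on $[-r,r]$ is at most $4M/r$.

On $[-r,r]$ the function $w_m$ is the sum of two terms. One is the solution of $w''=a^2w$ with boundary values $w_m(\pm r)$. The other is the integral against $\nu$ of the Dirichlet Green function of $d^2/d\tau^2-a^2$. This Green function is Lipschitz on $[-r,r]^2$, which gives the required bound.
\end{proof}

\begin{proposition}\label{divisors}
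Let $L$ be irrational and let $P$ be an effective divisor on $D$. Then there are an effective divisor $Q$ on $X$ and a nonzero $f\in\OO(X)$ such that $\operatorname{div}f=P+Q$ on $D$. In particular, $P$ extends to a divisor on $X$.
\end{proposition}

\begin{proof}
\textit{Step 1: local equations.} The inclusions of $U_k$ and of $U_k\cap U_{k+1}$ into $X$ are homotopy equivalences. So the Chern classes of the four divisors $P|_{U_k}$ are restrictions of a single class in $H^2(X,\ZZ)$. On a Stein manifold every integral class of degree two is the Chern class of an effective divisor, and a divisor with zero Chern class is principal \cite{Serre}. Hence there is an effective divisor $Q$ on $X$ such that $P+Q=\operatorname{div}s_k$ on $U_k$, with $s_k\in\OO(U_k)$. On $U_k\cap U_{k+1}$ we can write
$$s_{k+1}=z^{\mu_k}e^{g_k}s_k,\qquad\mu_k\in\ZZ^n,\quad g_k\in\OO(U_k\cap U_{k+1}).$$
Put $\mu=\sum_k\mu_k$ and $c_m=\sum_kg_{k,m}$.

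Let $u_{k,m}$ be the Fourier coefficients of $\log|s_k|$. On $W_k\cap W_{k+1}$ we have $u_{k+1,m}-u_{k,m}=\varphi_{k,m}$, where
\begin{align*}
\varphi_{k,0}(x)&=\la\mu_k,x\ra+\operatorname{Re}g_{k,0},\\
\varphi_{k,m}(x)&=\tfrac12\big(g_{k,m}e^{\la m,x\ra}+\overline{g_{k,-m}}\,e^{-\la m,x\ra}\big)\qquad(m\neq0).
\end{align*}
Although $g_k$ is defined only on $U_k\cap U_{k+1}$, each $\varphi_{k,m}$ is continuous on all of $\RR^n$.

\textit{Step 2: the total jump vanishes on $L$.} We claim that
\begin{equation}\label{jump}
\sum_{k=1}^4\varphi_{k,m}(x)=0\qquad(x\in L\cap\Omega,\ m\in\ZZ^n).
\end{equation}
Fix $x$ and $m$. Choose vectors $e_1,e_2$ dual to the forms $y_1,y_2$, and put $e_3=-e_1$, $e_4=-e_2$. Take $r>0$ such that $x+\tau_1e_1+\tau_2e_2\in\Omega$ for $|\tau_1|,|\tau_2|\leq2r$. For $0<\varepsilon<r$ consider the segments
$$I_k=\{x+\varepsilon e_k+\tau e_{k+1}\mid|\tau|\leq2r\}\subset W_k.$$

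As $\varepsilon\to0$, the points of $I_k$ with $\tau=r,2r$ converge to points of $W_{k+1}$. At these points of $I_k$ we have $u_{k,m}=u_{k+1,m}-\varphi_{k,m}$, and the right side is continuous on $W_{k+1}$. So the values of $u_{k,m}$ there stay bounded. The points with $\tau=-r,-2r$ are treated in the same way using $W_{k-1}$. The same holds for $u_{k,0}$. By Lemma \ref{lip}, the function $u_{k,m}$ is Lipschitz on the middle half of $I_k$, uniformly for small $\varepsilon$.

The points $p_k=x+\varepsilon(e_k+e_{k+1})$ are the vertices of a small parallelogram around $x$, and $p_{k-1},p_k$ are the points of $I_k$ with $\tau=-\varepsilon,\varepsilon$. Therefore
$$\sum_k\varphi_{k,m}(p_k)=\sum_k\big(u_{k,m}(p_{k-1})-u_{k,m}(p_k)\big)=O(\varepsilon).$$
Letting $\varepsilon\to0$ proves \eqref{jump}.

\textit{Step 3: a global equation.} Written out, \eqref{jump} says that on $L\cap\Omega$
$$\la\mu,x\ra+\operatorname{Re}c_0=0,\qquad c_me^{\la m,x\ra}+\overline{c_{-m}}\,e^{-\la m,x\ra}=0\quad(m\neq0).$$
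No nonzero integral linear form is constant on $L$. Hence $\mu=0$, and $c_m=0$ for $m\neq0$.

So $\mu_k=\kappa_{k+1}-\kappa_k$ with $\kappa_k\in\ZZ^n$. All periods of the cocycle $(g_1,g_2,g_3,g_4-c_0)$ vanish, so by Proposition \ref{inj} it equals $(b_{k+1}-b_k)$ for some $b_k\in\OO(U_k)$. The functions $f_k=z^{-\kappa_k}e^{-b_k}s_k$ satisfy $f_{k+1}=f_k$ on $U_k\cap U_{k+1}$ for $k=1,2,3$. Thus all four have the same Laurent series. This series converges on $D$, and by (R1) on $X$. Its sum $f$ has divisor $P+Q$ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thinI}]
The first assertion follows from Lemma \ref{infinite}. If $L$ is irrational, then Propositions \ref{torsion} and \ref{divisors} verify the hypotheses of Proposition \ref{suff}. Otherwise $L$ lies in a hyperplane with an integral normal vector and separates it. Then Lemma \ref{hyper} applies.
\end{proof}

\section{Convex geometric criterion for the first Cousin problem}\label{s6}

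We use the notation of Definition \ref{defchannel}, put $V=\Omega\setminus A$, and keep the half-spaces $\Pi_k$ of Section \ref{s4}. Since $A\to B$ is proper, $V$ is open.

\begin{lemma}\label{geom}
For every channel $A$ the following statements hold.
\begin{enumerate}
\item The inclusion $V\subset\Omega\setminus L$ is a homotopy equivalence.
\item The domain $V$ has connected caps.
\item $\conv(V\cap\Pi_k)=\Omega\cap\Pi_k$ for each $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every ray from the origin of $\RR^2$ meets $V_t$ in a nonempty open interval. So the map $V\to S^1\times B$, $(y,t)\mapsto(y/|y|,t)$, has a continuous section, obtained by a partition of unity. The set $V$ retracts onto this section along the rays, and so does $\Omega\setminus L$.

(2) Let $\Pi$ be an open half-space, and suppose that $\Omega_t\cap\Pi_t\neq\emptyset$. The set $\Gamma=\partial\Omega_t\cap\Pi_t$ is nonempty and connected, and it misses the compact set $A_t$. In a small disc around a point of $\Gamma$, the set $V_t\cap\Pi_t$ coincides with the convex set $\Omega_t$. So all these pieces lie in one component of $V_t\cap\Pi_t$.

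Let $y\in V_t\cap\Pi_t$. There are two closed half-planes with $y$ on the boundary, one disjoint from $A_t$ and one contained in $\Pi_t$. They share a ray from $y$, and this ray stays in $V_t\cap\Pi_t$ until it reaches $\Gamma$. Thus $V_t\cap\Pi_t$ is nonempty and connected. The open set $V\cap\Pi$ projects with connected fibres onto the projection of $\Omega\cap\Pi$, which is convex. Hence it is connected.

(3) Each point of $\Omega\cap\Pi_k$ lies on a chord of its fibre $\Omega_t$ parallel to $\partial\Pi_k$. Near both ends this chord lies in $V\cap\Pi_k$.
\end{proof}

For $\xi\in H^1(D_V,\OO)$ let $c_m$ be the period of $\xi_m$ on a loop in $V$ which winds once around $L$, oriented as in Section \ref{s4}. By Lemma \ref{geom} and Proposition \ref{inj}, these numbers do not depend on the loop and determine $\xi$. For $m\in\RR^n$ write
$$\la m,x\ra=\ell_m(y)+\lambda_m(t).$$
The pinching condition makes the periods satisfy the same estimate as if only $L$ had been removed.

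\begin{lemma}\label{pinch}
If $A$ is pinched, then for all $t\in B_0$ and $\varepsilon>0$
$$|c_m|e^{\lambda_m(t)}\leq C_{t,\varepsilon}\,e^{\varepsilon|m|}\qquad(m\in\ZZ^n).$$
\end{lemma}

\begin{proof}
Let $e\in\RR^n$ be a unit vector. The point $t$ lies in the convex hull of the points $t'$ for which $\ell_e\geq0$ on $A_{t'}$. One of them satisfies $\lambda_e(t')\geq\lambda_e(t)$. Let $\gamma\subset V_{t'}\times\{t'\}$ be the boundary of a small convex neighbourhood of $A_{t'}$. This loop winds once around $L$, and
$$\la e,x\ra>\lambda_e(t)-\varepsilon\qquad\text{for }x\in\gamma.$$
For this $\gamma$ the inequality persists for all unit vectors close to $e$. By compactness of the sphere, finitely many loops serve all directions $m/|m|$. Now apply \eqref{period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fatI}]
Lemmas \ref{geom} and \ref{infinite} give $\dim H^1(D_V,\OO)=\infty$. If $L$ is not irrational, it lies in a hyperplane with an integral normal vector. The set $V$ misses $L$ and meets this hyperplane on both sides of $L$. By Lemma \ref{hyper}, $D_V$ is not a Cousin-I domain.

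Let $L$ be irrational, and let $\xi=\delta\sigma$ be a Cousin class on $D_V$ with periods $c_m$. Put
$$\Omega^0=\Omega\cap\{t\in B_0\},\qquad V^0=V\cap\Omega^0,\qquad U_k=D_{\Omega^0\cap\Pi_k}.$$
Then $V^0$ is the complement of a channel in $\Omega^0$, so Lemma \ref{geom} applies to it. We shall extend first $\xi$ and then $\sigma$ from $D_{V^0}$ to $D_{\Omega^0\setminus L}$.

Split $\ZZ^n$ into four disjoint sets $Z_k$ such that $\ell_m\leq0$ on the quadrant $\Pi_k\cap\Pi_{k+1}$ for $m\in Z_k$. Define
$$g_k:=\sum_{m\in Z_k}c_mz^m.$$
Let $(y,t)\in\Omega^0\cap\Pi_k\cap\Pi_{k+1}$, and let $t^{(j)}\in B_0$ be the vertices of a small cube centred at $t$. There is $\eta>0$ such that for all $m\in Z_k$
$$\ell_m(y)\leq-\eta|\ell_m|,\qquad\lambda_m(t)\leq\max_j\lambda_m(t^{(j)})-\eta|\lambda_m|.$$
The norm $|\ell_m|+|\lambda_m|$ is equivalent to $|m|$. So Lemma \ref{pinch}, applied at the points $t^{(j)}$ with small $\varepsilon$, shows that the terms of $g_k$ are bounded over $(y,t)$. By (R2), $g_k\in\OO(U_k\cap U_{k+1})$.

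The functions $g_k$ define a class $\xi'\in H^1(D_{\Omega^0\setminus L},\OO)$ with periods $c_m$. By Proposition \ref{inj}, the classes $\xi$ and $\xi'$ have the same restriction to $D_{V^0}$. In particular, $\xi$ vanishes on $U_k\cap D_{V^0}$, so $\sigma$ is represented there by one meromorphic function $F_k$. The first \v Cech cohomology of any open cover injects into the first sheaf cohomology. Therefore, after adding holomorphic functions to the $F_k$, we have
$$F_{k+1}-F_k=g_k\qquad\text{on }U_k\cap U_{k+1}\cap D_{V^0}.$$

By Lemma \ref{geom}, the set $V^0\cap\Pi_k$ is a domain with convex hull $\Omega^0\cap\Pi_k$. By (R3), the function $F_k$ extends meromorphically to $U_k$. The last equality then holds on the whole connected set $U_k\cap U_{k+1}$. Thus $\xi'$ is a Cousin class, and it vanishes by Theorem \ref{thinI}. So all $c_m$ are zero, and $\xi=0$.
\end{proof}

\section{Examples}\label{s7}

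Let $n\geq3$ and $\alpha,\beta\in\RR$. We use the coordinates
$$y_1=x_1+\alpha(x_3+\dots+x_n),\qquad y_2=x_2+\beta(x_3+\dots+x_n),\qquad t=(x_3,\dots,x_n).$$
A vector $m$ is orthogonal to $L=\{y=0\}$ exactly when $m_3=\dots=m_n=\alpha m_1+\beta m_2$. So $L$ is irrational if and only if $1,\alpha,\beta$ are linearly independent over $\QQ$.

\subsection{The complement of a real submanifold of $\CC^n$}

\begin{proof}[Proof of Corollary \ref{corCn}]
Take $\alpha=\sqrt2$ and $\beta=\sqrt3$. Then $K=\Log^{-1}(L)$, and $K$ is closed in $\CC^n$. Consider the cover of $\CC^n$ by $\CC^n\setminus K$ and $(\CC^*)^n$. Since $\CC^n$ and $(\CC^*)^n$ are Stein, the Mayer--Vietoris sequence shows that the restriction
$$H^1(\CC^n\setminus K,\OO)\to H^1(D_{\RR^n\setminus L},\OO)$$
is bijective. It takes Cousin classes to Cousin classes. By Theorem \ref{thinI}, the domain $\CC^n\setminus K$ is a Cousin-I domain with infinite-dimensional first cohomology.

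Any divisor on $\CC^n\setminus K$ is a difference of effective divisors. By Proposition \ref{divisors} these extend across $K$. Every divisor on $\CC^n$ is principal, so the multiplicative problem is solvable as well.
\end{proof}

\subsection{Bounded domains with smooth boundary}

Let $B=\{t\in\RR^{n-2}\mid|t|<\sqrt2\}$. For $n\geq4$ put $\chi\equiv1$. For $n=3$ let $\chi\colon\RR\to[0,1]$ be a smooth function equal to $0$ for $|t|\leq1$ and to $1$ for $|t|\geq6/5$. Define
$$w(t)=\sqrt{2-|t|^2},\qquad a(t)=\tfrac1{200}(\cos20t_1,\ \sin20t_1),$$
$$r(t)=\tfrac1{200}+\chi(t)\big(1-w(t)\big)^2,\qquad R(t)=\tfrac1{200}+\big(1+w(t)\big)^2.$$
Consider the set
$$V=\{(y,t)\mid t\in B,\ r(t)<|y-a(t)|<R(t)\}$$
and denote the Reinhardt domain $D_V$ by $D(\alpha,\beta)$. Theorem \ref{main} is the case $\alpha=\sqrt2$, $\beta=\sqrt3$ of the following statement.

\begin{theorem}\label{family}
The domain $D(\alpha,\beta)$ is bounded and has $C^\infty$ boundary, which is real analytic for $n\geq4$. We have $\dim H^1(D(\alpha,\beta),\OO)=\infty$. The domain is a Cousin-I domain if and only if $1,\alpha,\beta$ are linearly independent over $\QQ$.
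\end{theorem}

\begin{proof}
We have $V=\Omega\setminus A$, where
$$\Omega=\{t\in B,\ |y-a(t)|<R(t)\},\qquad A=\{t\in B,\ |y-a(t)|\leq r(t)\}.$$
By Theorem \ref{fatI}, it suffices to check that $\Omega$ is convex, that $A$ is a pinched channel, and that the boundary has the stated regularity.

\textit{Convexity.} The bounded open set $\Omega$ is given by the inequalities $\la u,y\ra<R(t)+\la u,a(t)\ra$, where $u$ runs over the unit vectors of $\RR^2$. Here
$$R(t)=\tfrac1{200}+3-|t|^2+2w(t).$$
The function $w$ is concave. The function $\la u,a(t)\ra$ depends only on $t_1$, and its second derivative is at most $2$. So each function $R+\la u,a\ra$ is concave, and $\Omega$ is convex.

\textit{Pinching.} Since $|a|\leq r<R$ on $B$, the set $A$ is a channel. Let $u$ be a unit vector. If $a(t)=u/200$ and $r(t)=1/200$, then $\la u,\cdot\ra\geq0$ on the disc $A_t$. The first condition says that $t_1$ belongs to an arithmetic progression with step $\pi/10<1/3$. This progression meets both $[1/2,5/6]$ and $[-5/6,-1/2]$.

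For $n=3$ the second condition holds on $[-1,1]$. For $n\geq4$ it holds on the sphere $|t|=1$, whose sections at the two chosen values of $t_1$ are spheres of radius at least $\sqrt{11}/6>1/2$. In both cases the convex hull of the points satisfying the two conditions contains $B_0=\{|t|<1/2\}$.

\textit{The boundary.} Over $B$, the boundary of $V$ consists of the two disjoint hypersurfaces $|y-a(t)|=r(t)$ and $|y-a(t)|=R(t)$. The radii are positive and smooth, and real analytic if $n\geq4$. Near the boundary points lying over $\partial B$ we have $\chi=1$, and $V$ is given by
$$\big(|y-a(t)|-\tfrac1{200}-3+|t|^2\big)^2+4|t|^2<8.$$
At these points the expression in parentheses vanishes and $|y-a(t)|>1$. So the left side is real analytic there, with differential $8\la t,dt\ra\neq0$. Finally, $\Log$ is a proper real analytic submersion. Hence $D_V$ is relatively compact in $(\CC^*)^n$, and its boundary is as regular as that of $V$.
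\end{proof}

\begin{corollary}\label{corlocal}
For every $n\geq3$ there are two diffeomorphic bounded domains in $\CC^n$ with smooth boundary such that
\begin{enumerate}
\item the germ of either domain at any boundary point is biholomorphic to the germ of the other at some boundary point;
\item exactly one of them is a Cousin-I domain.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $D(\sqrt2,\sqrt3)$ and $D(0,0)$. Their logarithmic images differ by a real linear automorphism of $\RR^n$, so the domains are diffeomorphic. The complexification of this automorphism, applied to local branches of $(\log z_1,\dots,\log z_n)$, gives (1). Theorem \ref{family} gives (2).
\end{proof}

\end{document}
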